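\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{stat}{Statement}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\half}{\tfrac12}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}

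\title{Quadratic twists of central values for GL(3): a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the central values of the quadratic twists of a cuspidal automorphic representation of $\GL(3)$, with trivial central character and over any number field, determine it up to contragredient. This recovers the theorem of Kuan and Lesesvre for Gelbart--Jacquet lifts. For the other representations it removes both of their assumptions and corrects their conclusion, since the contragredient cannot always be excluded. The argument needs no correction polynomials and no sieving of the double Dirichlet series. The quadratic large sieve is proved along the way.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the result}

One central value says little about an automorphic representation, but the central values of a family of twists can characterize it. Luo and Ramakrishnan \cite{LR} showed that quadratic twists suffice for holomorphic newforms, and Li \cite{Li} treated $\GL(2)$ over number fields. Chinta and Diaconu \cite{CD} reached $\GL(3)$, for Gelbart--Jacquet lifts over $\Q$.

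Throughout, $\pi$ and $\pi'$ are cuspidal automorphic representations of $\GL(3)$ over a number field $F$, with trivial central character. We write $\tpi$ for the contragredient and $L(s,\pi)$ for the completed $L$-function. Gelbart--Jacquet lifts are adjoint lifts from $\GL(2)$, so they are self-contragredient. A quadratic character is a Hecke character $\chi$ with $\chi^2=1$. Given a set $\cX$ of such characters and $\kappa\in\C$, the relation under study is
\begin{equation}\label{rel}
L(\half,\pi\otimes\chi)=\kappa\, L(\half,\pi'\otimes\chi)\qquad\text{for all }\chi\in\cX .
\end{equation}
The main theorem of \cite{KL} makes the following two assertions.

\begin{stat}[Kuan--Lesesvre]
Suppose that \eqref{rel} holds with $\kappa\ne0$ for the family $\cX$ of \cite[\S2.1]{KL}. Then $\pi\simeq\pi'$ in each of these cases:
\begin{itemize}
\item $\pi$ is a Gelbart--Jacquet lift;
\item $\pi$ is not such a lift, the Euler product \eqref{hyp} below has no pole at $s=\half$, and the twist of $\pi$ attached to some ray class has a nonzero central value.
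\end{itemize}
\end{stat}

In level one over $\Q$, an unconditional result was later obtained in \cite{HH} by the method of Soundararajan \cite{So}. Its conclusion allows for the contragredient.

\begin{thm}[Hua--Huang]
Let $\pi$ and $\pi'$ come from Hecke--Maass cusp forms for $\SL(3,\Z)$. If \eqref{rel} holds with $\kappa\neq0$ for the characters $\left(\frac{8d}{\cdot}\right)$, with $d$ odd, positive and squarefree, then $\pi'\simeq\pi$ or $\pi'\simeq\tpi$.
\end{thm}

Call $\cX$ \emph{locally defined} if it is nonempty and membership of $\chi$ in $\cX$ depends only on the components $\chi_v$ at a fixed finite set of places. The family of \cite{KL} is locally defined, see Section~\ref{sec:char}. We find all solutions of \eqref{rel} for such families.

\begin{thm}\label{main}
Let $\cX$ be locally defined and let $\kappa\in\C$. Then \eqref{rel} holds if and only if
\begin{itemize}
\item[(a)] $\pi'\simeq\pi$ and $\kappa=1$, or
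\item[(b)] $\pi'\simeq\tpi$ and $\varepsilon(\half,\pi\otimes\chi)=\kappa$ for all $\chi\in\cX$.
\end{itemize}
In particular, if $\pi$ is a Gelbart--Jacquet lift, then \eqref{rel} implies $\pi\simeq\pi'$.
\end{thm}

\noindent\textit{Remarks.} The theorem compares with \cite{KL} as follows.
\begin{itemize}
\item[(i)] It contains their first assertion. Outside case (b) it also gives the second, without the assumptions on the Euler product and on non-vanishing.
\item[(ii)] The second assertion is false as stated, because case (b) occurs for representations that satisfy both assumptions. Section~\ref{sec:example} gives an example. The source of the discrepancy is that \cite{KL} uses the functional equation with $\pi$ on both sides, which requires $\pi\simeq\tpi$. The role of the contragredient was observed in \cite{HH}.
\end{itemize}

\subsection{Non-vanishing consequence}

Since $\kappa=0$ is allowed, the same argument gives an unconditional form of \cite[Theorem 5]{KL}.

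\begin{thm}\label{nv}
Every locally defined family contains infinitely many $\chi$ with $L(\half,\pi\otimes\chi)\ne0$.
\end{thm}

\subsection{Outlook of the proof}

As in \cite{CD,KL}, we continue the series $\sum_\chi L(s,\pi\otimes\chi)|\chi|^{-w}$, where $|\chi|$ measures the conductor, to the point $(\half,1)$ and examine its poles there. Those papers first insert the correction polynomials of \cite{BFH} to obtain a dihedral group of functional equations. They then remove the corrections by a sieve, which calls for bounds uniform in an auxiliary modulus and for strong bounds towards the Ramanujan conjecture. Two observations replace this machinery.

The first concerns the continuation (Section~\ref{sec:cont}). Quadratic reciprocity rewrites the series in terms of $\GL(1)$ $L$-functions of $w$. As conductors are squarefree, factors $(1-|\fp|^{-2w})^{-1}$ appear, and their poles block the way to $\Re w<0$. We replace $2w$ in these factors by an independent variable $z$. The $\GL(1)$ functional equation then applies directly, and Bochner's tube theorem brings us back to the plane $z=2w$. One use of the $\GL(3)$ functional equation finishes the continuation. All estimates in this part need only be locally uniform.

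The second concerns the residue (Section~\ref{sec:res}). Comparing the characters trivial at a prime $\fp$ with those ramified at $\fp$ isolates the number $L_\fp(\half,\pi)$, and this number determines $\pi_\fp$. No twisted moment is needed.

Several ingredients are borrowed. Continuation by convexity and the study of two crossing polar lines come from \cite{BFH,DGH,CD}. \v Cech \cite{Ce} works with uncorrected series for products of Dirichlet $L$-functions, by means of Gauss sums. The quadratic large sieve is due to Heath-Brown \cite{HB} over $\Q$ and to Goldmakher and Louvel \cite{GL} in general; see \cite{JLT} for a recent sharper form over $\Q$. Since it is the decisive input of \cite{KL}, we prove it in Section~\ref{sec:mean}. That proof is Heath-Brown's recursion, shortened by viewing his two cancelling main terms as residues of $\zeta(2w)$ and $\zeta(2-2w)$. We quote only class field theory, Bochner's theorem and the classical facts in Section~\ref{sec:L}.

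\section{Background}

Let $S$ be a finite set of places that contains the archimedean places, those above $2$ and those where $\pi$ or $\pi'$ ramifies, and such that the ring $\cO_S$ of $S$-integers is principal. Any larger finite set has the same properties. Gothic letters denote nonzero ideals of $\cO_S$, with $\fp$ always prime, and $|\fn|$ is the norm. The symbol $\flat$ restricts a sum to squarefree ideals. The real parts of $s,w,z$ are $\sigma,\tau,\nu$. Implied constants may depend on $F$, $S$, $\pi$ and an arbitrarily small $\epsilon>0$.

\subsection{Quadratic characters on number fields}\label{sec:char}

Each quadratic character is the character $\chi_d$ of $F(\sqrt d)/F$ for a squarefree $d\in\cO_S$, unique up to squares of units. Its conductor outside $S$ is $\ff_\chi=d\cO_S$, and we put $|\chi|=|\ff_\chi|$. On ideals, $\chi(\fn)$ is the residue symbol $\left(\frac d\fn\right)$, which is zero unless $\fn$ is prime to $\ff_\chi$. The characters with a given $\ff_\chi$ form a coset of $U=\cO_S^\times/\cO_S^{\times2}$, a group of order $h=2^{|S|}$.

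The \emph{type} of $\chi_d$ is the image of $d$ in $G=\prod_{v\in S}F_v^\times/F_v^{\times2}$. It records the components $\chi_v$ for $v\in S$. We write $\chi\in E$ when $\chi$ has type $E$. Every type occurs, by weak approximation. The product of the Hilbert symbols at $S$ is a perfect symmetric pairing $\langle\cdot,\cdot\rangle$ on $G$, which we apply to characters through their types. Hilbert's product formula gives
\begin{equation}\label{recip}
\psi(\ff_\chi)=\langle\psi,\chi\rangle\,\chi(\ff_\psi).
\end{equation}

The map $U\to G$ is injective, since an unramified abelian extension split at $S$ is trivial when $\cO_S$ is principal. Thus a character is determined by its type and conductor. The image of $U$ is isotropic by \eqref{recip}, and $|G|=\prod_{v\in S}4/|2|_v=h^2$. Hence $U^\perp=U$.

The family of \cite{KL} consists of characters $\chi_D$ indexed by integral ideals prime to such a set $S$. They satisfy $\chi_{mD}=\chi_m\chi_D$ for totally positive integers $m$ congruent to $1$ modulo a fixed ideal supported on $S$. By approximation, every character of trivial type is such a $\chi_m$. So the $\chi_D$ with $D$ in one ray class fill a whole type, and the family is locally defined.

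For sequences $A,B,C$ indexed by the primes, put
\[
[A,B,C](\chi)=\prod_{\fp\nmid\ff_\chi}\bigl(A_\fp+\chi(\fp)B_\fp\bigr)\prod_{\fp\mid\ff_\chi}C_\fp .
\]
Reciprocity exchanges the last two entries.

\begin{lem}\label{swap}
If $\sum_\fp(|A_\fp-1|+|B_\fp|+|C_\fp|)<\infty$, then for every type $E$,
\[
\sum_{\chi\in E}[A,B,C](\chi)=\frac1h\sum_{\psi}\langle\psi,E\rangle\,[A,C,B](\psi),
\]
where $\psi$ runs over all quadratic characters.
\end{lem}

\begin{proof}
Expand both sides as absolutely convergent sums over coprime squarefree $\fd,\fn$. The coefficients of $\prod_{\fp\nmid\fd\fn}A_\fp\prod_{\fp\mid\fn}B_\fp\prod_{\fp\mid\fd}C_\fp$ on the two sides are
\[
\sum_{\chi\in E,\ \ff_\chi=\fd}\chi(\fn)\qquad\text{and}\qquad\frac1h\sum_{\ff_\psi=\fn}\langle\psi,E\rangle\psi(\fd).
\]
For any $\chi$ with $\ff_\chi=\fd$, the second equals $\chi(\fn)h^{-1}\sum_{\ff_\psi=\fn}\langle\psi,E\chi\rangle$ by \eqref{recip}. Since $U^\perp=U$, this vanishes unless $\chi$ can be chosen of type $E$. That choice is then unique, and both coefficients equal $\chi(\fn)$.
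\end{proof}

\subsection{$L$-functions}\label{sec:L}

We write $L=L_SL^S$, separating the factors at $S$ from the others. The factor $L_S(s,\pi\otimes\chi)$ depends only on the type $E$ of $\chi$ and is denoted $L_S(s,\pi\otimes E)$.

\subsubsection{$\GL(1)$ case}

Quadratic characters have root number $1$. So for $\psi\in E$,
\begin{equation}\label{fe1}
L^S(w,\psi)=\gamma_E(w)|\psi|^{1/2-w}L^S(1-w,\psi),\qquad \gamma_E(w)=c_E^{1/2-w}\,\frac{L_S(1-w,\psi)}{L_S(w,\psi)},
\end{equation}
with $c_E>0$. The function $\gamma_E$ is holomorphic for $\tau<1$, of polynomial growth in vertical strips there, and $\gamma_E(\half)=1$. For the trivial type, $\gamma_1$ vanishes at $0,-2,-4,\dots$. The convexity bound gives $(w-1)L^S(w,\psi)\ll|\psi|^{1+|\tau|}$, locally uniformly in $w$.

\subsubsection{$\GL(3)$ case}

Write $L^S(s,\pi)=\sum a(\fm)|\fm|^{-s}$. The Satake parameters $\alpha_1,\alpha_2,\alpha_3$ at $\fp$ have product $1$ and $\pi$ is unitary, so
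\[
Q_\fp(x):=\prod_{j}(1-\alpha_jx)=1-a(\fp)x+\overline{a(\fp)}x^2-x^3 .
\]
The polynomial $\widetilde Q_\fp$ attached to $\tpi$ has the conjugate coefficients. Put $\beta_\fp=\max_j|\alpha_j|$. Cauchy's bound for roots gives $1\le\beta_\fp\le2+|a(\fp)|$. We use the following facts.

\begin{itemize}
\item[(L1)] The function $L(s,\pi\otimes\chi)$ is entire and equals $\varepsilon(s,\pi\otimes\chi)L(1-s,\tpi\otimes\chi)$. In vertical strips, $L^S(s,\pi\otimes\chi)$ is polynomially bounded in $|\chi|(1+|s|)$ \cite{GJ}.
\item[(L2)] The local factors $L_v(s,\pi\otimes\chi)$ have no zeros, and no poles with $\sigma\ge\half$. In particular $\beta_\fp<|\fp|^{1/2}$ \cite{JS2,BR}.
\item[(L3)] The series $\sum_\fp|a(\fp)|^2|\fp|^{-1-\epsilon}$ converges \cite{JS2}. Hence so does $\sum_\fp\beta_\fp^2|\fp|^{-1-\epsilon}$.
\item[(L4)] We have $L^S(1,\pi)\neq0$ \cite{JS1}. At $s=1$, the function $L^S(s,\pi\times\pi)$ has a simple pole if $\pi\simeq\tpi$, and is finite and nonzero otherwise \cite{JS2,Sh}.
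\item[(L5)] Non-isomorphic cuspidal representations differ at infinitely many primes \cite{JS2}.
\end{itemize}

Wherever $\pi_v$ is spherical, the local $\varepsilon$-factor of $\pi_v\otimes\chi_v$ is the cube of that of $\chi_v$, because the central character is trivial. Therefore, for $\chi\in E$,
\begin{equation}\label{fe3}
L(s,\pi\otimes\chi)=\omega_E(s,\pi)\,|\chi|^{3(1/2-s)}L(1-s,\tpi\otimes\chi),
\end{equation}
where $\omega_E(s,\pi)$ has the form $bc^s$ with $b\neq0$ and $c>0$. Moreover, the root number $\omega_E(\half,\pi)$ depends only on the $\chi_v$ at the places where $\pi_v$ is not spherical. It is $1$ if there are no such places.

\section{Mean value bounds}\label{sec:mean}

\subsection{The quadratic large sieve}

Let $\Delta(X,N)$ be the square of the operator norm of the matrix $(\chi(\fn))$, where $|\chi|\le X$ and $\fn$ is squarefree with $|\fn|\le N$. It is nondecreasing in each variable, and zero if either is less than $1$. Splitting the $\chi$ into types, applying \eqref{recip} and transposing gives
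\begin{equation}\label{sym}
\Delta(X,N)\ll\Delta(N,X).
\end{equation}

\begin{prop}[Heath-Brown, Goldmakher--Louvel]\label{sieve}
For $X,N\ge1$ we have $\Delta(X,N)\ll(X+N)^{1+\epsilon}$.
\end{prop}

\begin{proof}
\emph{The recursion.} Let $(H_\xi)$ be the assertion that $\Delta(X,N)\ll(X^\xi+N)^{1+\epsilon}$ for every $\epsilon>0$. We prove $(H_{\xi'})$ in two situations at once: when $\xi'=3$, and when $\xi'=2-1/\xi$ and $(H_\xi)$ is known for some $\xi>1$. Iterating makes the exponent tend to $1$, which gives the proposition.

Write $A\preccurlyeq B$ for $A\ll N^{O(\epsilon)}B$. By monotonicity we may assume $N\ge\max(2,X^{\xi'})$. After a dyadic subdivision, it suffices to show that
\begin{equation}\label{goal}
\sumf_{|\fn|\le N}\Bigl|\sum_\chi c_\chi\chi(\fn)\Bigr|^2\preccurlyeq N
\end{equation}
when $\sum|c_\chi|^2=1$ and $\chi$ runs over one type, with $X/2<|\chi|\le X$. Put $K=X^2N^{\epsilon-1}$. Then
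\begin{equation}\label{ind}
\Delta(X/g,k)\preccurlyeq Xk/K\qquad(g\ge1,\ K/g\le k\le K).
\end{equation}
Indeed, in the first situation $K<1$ and the left side vanishes. In the second, \eqref{sym} and $(H_\xi)$ bound it by $(X/g+k^\xi)^{1+\epsilon}$, and we have $X/g\le Xk/K$ and $k^\xi\le K^\xi k/K\preccurlyeq Xk/K$.

By \eqref{ind}, the terms of \eqref{goal} with $|\fn|\le K$ contribute $\preccurlyeq X$. By positivity, the others contribute
\[
\ll\sum_{\chi_1,\chi_2}c_{\chi_1}\overline{c_{\chi_2}}\,I(\chi_1,\chi_2),\qquad
I(\chi_1,\chi_2)=\sumf_{|\fn|>K}\sum_{\fm}\chi_1(\fn\fm^2)\chi_2(\fn\fm^2)\,e^{-(|\fn\fm^2|/N)^2}.
\]
The diagonal gives $O(N)$. Let $\fg=(\ff_{\chi_1},\ff_{\chi_2})$ and $g=|\fg|$. Since the type is fixed, $\chi_1\ne\chi_2$ holds exactly when $g\le X/2$.

\emph{A summation formula.} For $\chi_1\neq\chi_2$, the character $\psi=\chi_1\chi_2$ is nontrivial, of trivial type and of conductor $\fq=\ff_{\chi_1}\ff_{\chi_2}\fg^{-2}$. Put $W(w)=\half\Gamma(w/2)N^w$ and
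\begin{gather*}
P_Y(w)=\sumf_{|\fn|\le Y}\frac{\chi_1(\fn)\chi_2(\fn)}{|\fn|^{w}},\qquad
\Phi(w)=\zeta^S(2w)\prod_{\fp\mid\fq\fg}(1-|\fp|^{-2w}),\\
\Psi(w)=\gamma_1(w)|\fq|^{1/2-w}\zeta^S(2-2w)\prod_{\fp\mid\fq}(1-|\fp|^{2w-2})\prod_{\fp\mid\fg}\Bigl(1-\frac{\psi(\fp)}{|\fp|^{w}}\Bigr)\Bigl(1+\frac{\psi(\fp)}{|\fp|^{1-w}}\Bigr).
\end{gather*}
Mellin inversion gives $I=\frac1{2\pi i}\int_{(2)}W\Phi\,(P_\infty-P_K)\,dw$. The function
\[
\Phi(w)P_\infty(w)=L^S(w,\psi)\prod_{\fp\mid\fg}(1-\psi(\fp)|\fp|^{-w})
\]
is entire, and by \eqref{fe1} it equals $\Psi(w)P_\infty(1-w)$ for $\tau<0$. The poles of $W$ are cancelled by the zeros of $\gamma_1$. We may therefore move this part of the integral to $\tau=-J$, with $J>1/\epsilon$ a large odd integer. Replacing $P_\infty(1-w)$ by $P_{K/g}(1-w)$ there costs
\[
\ll N^{-J}(X/g)^{1+2J}g^{J}(K/g)^{-J}\le XN^{-\epsilon J}\le1 .
\]
Now move this part to $\tau=1-\epsilon$, and the part containing $P_K$ to $\tau=\epsilon$. Each crosses one pole, at $w=\half$. If $r$ is the residue of $\Phi$ there, then that of $\Psi$ is $-r$, because $\gamma_1(\half)=1$ and $\psi(\fp)^2=1$ for $\fp\mid\fg$. Hence
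\begin{equation}\label{three}
\begin{split}
I={}&\frac1{2\pi i}\int_{(1-\epsilon)}W(w)\Psi(w)P_{K/g}(1-w)\,dw-\frac1{2\pi i}\int_{(\epsilon)}W(w)\Phi(w)P_K(w)\,dw\\
&-rW(\half)\bigl(P_K(\half)-P_{K/g}(\half)\bigr)+O(1).
\end{split}
\end{equation}
The error terms contribute $O(X)$ in total.

\emph{Separation of variables.} Fix $\fg$ and a character $\rho$ of conductor $\fg$. When $\fg\mid\ff_\chi$, write $\chi=\rho\chi'$, so that $\ff_{\chi'}=\ff_\chi/\fg$. If $f_1,f_2,\lambda$ are bounded by $1$, then
\begin{equation}\label{bil}
\Bigl|\sum_{(\ff_{\chi_1},\ff_{\chi_2})=\fg}c_{\chi_1}\overline{c_{\chi_2}}f_1(\chi_1)f_2(\chi_2)\sumf_{|\fn|\le k}\lambda(\fn)\chi_1(\fn)\chi_2(\fn)\Bigr|\le m_\fg\,\Delta(X/g,k),
\end{equation}
where $m_\fg=\sum_\chi|c_\chi|^2\,\#\{\fe:\fg\mid\fe\mid\ff_\chi\}$. To see this, detect the condition on the gcd by summing $\mu(\fe/\fg)$ over $\fg\mid\fe\mid(\ff_{\chi_1},\ff_{\chi_2})$. For each $\fe$, apply Cauchy--Schwarz in $\fn$ and use $|\chi'|\le X/g$. The divisor bound gives $\sum_\fg m_\fg\preccurlyeq1$.

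We have $\fq=\ff_{\chi_1'}\ff_{\chi_2'}$, and $\psi(\fp)=\chi_1'(\fp)\chi_2'(\fp)$ for $\fp\mid\fg$. So, after expanding the product over $\fp\mid\fg$, each of $\Psi(w)$, $\Phi(w)$ and $r$ in \eqref{three} is a linear combination of products $f_1(\chi_1)f_2(\chi_2)$ as in \eqref{bil}. By the divisor bound, the absolute values of the coefficients add up to $\preccurlyeq g/X$ for $\Psi$ and to $\preccurlyeq1$ for $\Phi$ and $r$, apart from a power of $1+|w|$ that the decay of $W$ absorbs. Cut $P_K-P_{K/g}$ into dyadic pieces. The three terms of \eqref{three} then contribute $\preccurlyeq m_\fg$ times
\[
\frac{Ng}{X}\,\Delta\Bigl(\frac Xg,\frac Kg\Bigr),\qquad\Delta\Bigl(\frac Xg,K\Bigr),\qquad\max_{K/g\le k\le K}\Bigl(\frac Nk\Bigr)^{1/2}\Delta\Bigl(\frac Xg,k\Bigr).
\]
By \eqref{ind} these are $\preccurlyeq N$, $\preccurlyeq X$ and $\preccurlyeq X(N/K)^{1/2}\le N$ respectively. Summing over $\fg$ proves \eqref{goal}.
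\end{proof}

\subsection{Twisted $L$-functions on average}

The next deduction follows the treatment of the fourth moment in \cite{HB}.

\begin{prop}\label{mean}
The series $\sum_\chi|L^S(s,\pi\otimes\chi)|\,|\chi|^{-\tau}$ converges locally uniformly in each of the regions $\{\sigma>\frac13,\ \tau>\frac32\}$ and $\{\sigma>\frac12,\ \tau>\frac54\}$.
\end{prop}

\begin{proof}
Let $\|\cdot\|$ be the $\ell^2$-norm over $|\chi|\le X$. For $|\lambda(\fm)|\le1$ we have
\begin{equation}\label{poly}
\Bigl\|\sum_{|\fm|\le N}\lambda(\fm)a(\fm)\chi(\fm)\Bigr\|\ll(XN)^\epsilon(X+N)^{1/2}N^{1/2}.
\end{equation}
Indeed, write $\fm=\fn\fb$ with $\fn$ squarefree, $\fb$ squarefull and $(\fn,\fb)=1$, and apply Proposition~\ref{sieve} for each $\fb$. By (L3), $\sum^\flat_{|\fn|\le Y}|a(\fn)|^2\ll Y^{1+\epsilon}$. Also $\sum_\fb|a(\fb)||\fb|^{-1/2-\epsilon}$ converges by (L3), since (L2) gives $|a(\fp^k)|\le(k+1)^2\beta_\fp^2|\fp|^{k/2-1}$ for $k\ge2$.

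Call $\theta\ge\half$ admissible if $\|L^S(s,\pi\otimes\chi)\|\ll X^{\theta+\epsilon}|s|^{O_\epsilon(1)}$ on the line $\sigma=\frac23$, for every $\epsilon>0$. Some $\theta$ is admissible by (L1). By \eqref{fe3}, (L2) and complex conjugation, the same bound then holds on $\sigma=\frac13$ with $\theta+\half$ in place of $\theta$. For $\frac13<\sigma<\frac43$ we have
\[
L^S(s,\pi\otimes\chi)=\sum_\fm\frac{a(\fm)\chi(\fm)}{|\fm|^s}e^{-|\fm|/Y}-\frac1{2\pi i}\int_{(1/3)}L^S(u,\pi\otimes\chi)\Gamma(u-s)Y^{u-s}\,du .
\]
Choose $Y\ge X$ by $Y^{2/3}=X^{\theta+1/2}$. Apply \eqref{poly} to dyadic pieces of the sum, and the bound on the line $\frac13$ to the integral. This gives, locally uniformly in $\sigma$,
\[
\|L^S(s,\pi\otimes\chi)\|\ll X^\epsilon\,(X^{1/2}+Y^{1-\sigma})\,(1+|s|)^{O_\epsilon(1)}.
\]
Taking $\sigma=\frac23$ shows that $\half(\theta+\half)$ is admissible. By iteration $\half$ is admissible, so we may take $Y=X^{3/2}$. Cauchy--Schwarz now yields
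\[
\sum_{|\chi|\le X}|L^S(s,\pi\otimes\chi)|\ll X^\epsilon(X+X^{2-3\sigma/2})
\]
locally uniformly for $\sigma>\frac13$, the range $\sigma>1$ being trivial. The proposition follows.
\end{proof}

\section{Meromorphic continuation}\label{sec:cont}

We identify an open set of real parts with the tube above it. Bochner's theorem \cite[Theorem 2.5.10]{Ho} states that a holomorphic function on a connected tube extends holomorphically to its convex hull.

\subsection{Double and triple Dirichlet series}

Fix a type $E$. For each prime $\fp$ put
\[
x=|\fp|^{-s},\qquad y=|\fp|^{-w},\qquad t=|\fp|^{-z}.
\]
We often omit the index $\fp$. All estimates in this section are locally uniform in $(s,w,z)$. Define
\begin{align}
Z(s,w;\pi)&=\sum_{\chi\in E}\frac{L(s,\pi\otimes\chi)}{|\chi|^w},\notag\\
\cZ(s,w,z)&=\sum_{\chi\in E}\frac{L^S(s,\pi\otimes\chi)}{|\chi|^w}\prod_\fp\left(\frac{Q_\fp(\chi(\fp)x)}{1-y^2}+\frac{1-Q_\fp(\chi(\fp)x)}{1-t}\right).\label{triple}
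\end{align}
For $\sigma,\tau,\nu>0$ the factor at $\fp$ is $1+O(\beta|y|^2+\beta|xt|)$. By (L3) and Proposition~\ref{mean}, $\cZ$ is holomorphic on
\[
\Omega_1=\{\sigma>\tfrac13,\ \tau>\tfrac32,\ \nu>\tfrac23\}.
\]
When $z=2w$ the product over $\fp$ is $\zeta^S(2w)$, so that
\begin{equation}\label{slice}
\zeta^S(2w)Z(s,w;\pi)=L_S(s,\pi\otimes E)\,\cZ(s,w,2w).
\end{equation}

\subsection{Functional equation in $w$}

\begin{prop}\label{cont3}
The function $(w-1)\cZ(s,w,z)$ extends holomorphically to the convex hull $\Omega$ of $\Omega_1$ and the two regions
\[
\Omega_0=\{\sigma>3+|\tau|,\ \nu>0\},\qquad\Omega_2=\{\sigma+\tau>1,\ \tau<-\tfrac14,\ \nu>\half\}.
\]
\end{prop}

\begin{proof}
For $\sigma>1$ and $\nu>0$, define $e_\fp$ and $o_\fp$ by
\[
e\pm o=\frac{Q(\pm x)^{-1}-1}{1-t}.
\]
They are the even and odd parts of a power series in $x$, and
\begin{equation}\label{eo}
e\ll\beta^2|x|^2,\qquad(1-t)\,o=a(\fp)x+O(\beta^3|x|^3).
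\end{equation}

\emph{Continuation to $\Omega_0$.} On $\Omega_0\cap\Omega_1$, the summand of \eqref{triple} is $\bigl[e+\frac1{1-y^2},\,o,\,\frac y{1-y^2}\bigr](\chi)$. Apply Lemma~\ref{swap} and note that $e+\frac{1\pm y}{1-y^2}=\frac{1+e\mp ye}{1\mp y}$. We obtain
\begin{equation}\label{gl1}
\cZ(s,w,z)=\frac1h\sum_\psi\langle\psi,E\rangle\,L^S(w,\psi)\,[1+e,\,-ye,\,o](\psi).
\end{equation}
On all of $\Omega_0$, the bracket is $O(|\psi|^{1/2-\sigma+\epsilon})$ by \eqref{eo} and (L2). Since $(w-1)L^S(w,\psi)\ll|\psi|^{1+|\tau|}$, this formula continues $(w-1)\cZ$ to $\Omega_0$.

\emph{Continuation to $\Omega_2$.} Put $s'=s+w-\half$, $x'=|\fp|^{-s'}$ and $y'=|\fp|^{w-1}$, so that $yy'=|\fp|^{-1}$ and $x^2y=x'^2y'$. On $\Omega_0\cap\Omega_2$, use \eqref{fe1} and expand $L^S(1-w,\psi)$ as an Euler product. For $\psi$ of type $E'$ this gives
\[
L^S(w,\psi)\,[1+e,-ye,o](\psi)=\gamma_{E'}(w)\,[A,C,B](\psi),
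\]
where
\[
A=\frac{1+e(1-|\fp|^{-1})}{1-y'^2},\qquad B=|\fp|^{1/2-w}o,\qquad C=\frac{y'+e(y'-y)}{1-y'^2}.
\]
The sequences $A-1$, $B$, $C$ are summable there. Applying Lemma~\ref{swap} to each $E'$, we get
\begin{equation}\label{dual}
\cZ(s,w,z)=\frac1{h^2}\sum_{E'\in G}\langle E',E\rangle\gamma_{E'}(w)\sum_\chi\langle\chi,E'\rangle\,[A,B,C](\chi).
\end{equation}

On all of $\Omega_2$ we have $\sigma>\frac54$ and $\Re s'>\half$, hence $\beta^2|x|^2\le|\fp|^{-3/2}$ and $\beta|x'|\le1$. In particular $ey\ll\beta^2|x'^2y'|\le|y'|$. So \eqref{eo} gives
\[
A=1+O(|\fp|^{-3/2}),\qquad B=a(\fp)x'+O(\beta|x't|+|\fp|^{-3/2}),\qquad C\ll|y'|.
\]
Since $Q(\pm x')=1\mp a(\fp)x'+O(\beta|x'|^2)$, it follows that
\[
(A\pm B)\,Q(\pm x')=1+O\bigl(\beta^2|x'|^2+\beta|x't|+|\fp|^{-3/2}\bigr).
\]
The error is summable over $\fp$ by (L3), because $\Re s'>\half$ and $\nu>\half$. Thus $[A,B,C](\chi)$ is $L^S(s',\pi\otimes\chi)$ times a function that is holomorphic and $O(|\chi|^{\tau-1+\epsilon})$ on $\Omega_2$. As $1-\tau>\frac54$, Proposition~\ref{mean} shows that \eqref{dual} continues $\cZ$ to $\Omega_2$.

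The three regions are convex, $\Omega_0$ meets the other two, and $\Omega_1\cap\Omega_2=\emptyset$. So $(w-1)\cZ$ is well defined on their connected union, and Bochner's theorem applies.
\end{proof}

\subsection{Functional equation in $s$}

Put $w'=w+3s-\frac32$ and $\phi(s,w)=(1-s,w')$. The involution $\phi$ exchanges $w$ and $w'$ and fixes the line $s=\half$ pointwise.

\begin{prop}\label{cont2}
The function $H(s,w;\pi)=(w-1)(w'-1)Z(s,w;\pi)$ extends holomorphically to an open convex tube containing $\{\sigma\ge\half,\ \tau\ge1\}$. Near $(\half,1)$ it satisfies
\begin{equation}\label{feH}
H(s,w;\pi)=\omega_E(s,\pi)\,H(\phi(s,w);\tpi).
\end{equation}
\end{prop}

\begin{proof}
By (L2), there is $\delta>0$ such that $L_S(s,\pi\otimes E)$ and $L_S(s,\tpi\otimes E)$ are holomorphic for $\sigma>\half-\delta$. Consider the open convex set
\[
T=\{(\sigma,\tau):\ \sigma>\half-\delta,\ (\sigma,\tau,2\tau)\in\Omega\}.
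\]
It contains $\{\sigma\ge\half,\ \tau>\frac32\}$ and the points $(\sigma,1)$ with $\sigma>4$. Next,
\[
\tfrac3{10}\bigl(\tfrac13,\tfrac32,\tfrac23\bigr)+\tfrac7{10}\bigl(\tfrac54,-\tfrac14,\tfrac12\bigr)=\bigl(\tfrac{39}{40},\tfrac{11}{40},\tfrac{11}{20}\bigr),
\]
and the two points on the left lie in the closures of $\Omega_1$ and $\Omega_2$. Moving the first into $\Omega_1$ in the direction $(1,1,2)$ shows that $T$ contains $p_\eta=(\frac{39}{40}+\eta,\frac{11}{40}+\eta)$ for every $\eta>0$.

Let $\Xi(w)=(w-1)(2w-1)\zeta^S(2w)$, an entire function. By \eqref{slice} and Proposition~\ref{cont3}, the function $Z^*(s,w;\pi)=\Xi(w)\Xi(w')Z(s,w;\pi)$ is holomorphic on $T$, and likewise for $\tpi$. Summing \eqref{fe3} over $\chi\in E$ gives
\[
Z^*(s,w;\pi)=\omega_E(s,\pi)\,Z^*(\phi(s,w);\tpi)
\]
for $\sigma$ near $\half$ and $\tau>2$, hence on the convex set $T\cap\phi(T)$. This identity continues $Z^*$ to $T\cup\phi(T)$. By Bochner's theorem $Z^*$ extends to the convex hull $\widehat T$, where the identity persists.

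The midpoint of $p_\eta$ and $\phi(p_\eta)$ is $(\half,\frac{79}{80}+\frac52\eta)$. So $\widehat T$ contains $(\half,1)$, and by convexity it contains $\{\sigma\ge\half,\ \tau\ge1\}$. Finally, $(2w-1)\zeta^S(2w)$ has no zero with $\tau>\half$. Hence $H$ is holomorphic on the part of $\widehat T$ where $\Re w>\half$ and $\Re w'>\half$.
\end{proof}

\section{Residues and Fourier coefficients}\label{sec:res}

\subsection{The residue at $w=1$}

For $\sigma>4$ we may use \eqref{gl1} near $(w,z)=(1,2)$. Only the trivial character $\psi$ contributes a pole. The even part of $1/Q(x)$ is $(1+\overline{a(\fp)}x^2)/(Q(x)Q(-x))$, so at this point the bracket attached to $\psi=1$ equals
\[
M^S(s,\pi)=\prod_\fp\frac1{|\fp|+1}\left(1+|\fp|\,\frac{1+\overline{a(\fp)}x^2}{Q_\fp(x)Q_\fp(-x)}\right).
\]
For $\sigma>\half$ the factors are $1+O(\beta^2|x|^2)$, so $M^S$ is holomorphic there. By \eqref{slice} and analytic continuation, for $\sigma>\half$ we have
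\begin{equation}\label{res}
H(s,1;\pi)=3(s-\half)R(s,\pi),\qquad R(s,\pi):=c_S\,L_S(s,\pi\otimes E)\,M^S(s,\pi),
\end{equation}
where $c_S=\operatorname{Res}_{w=1}\zeta^S(w)/(h\zeta^S(2))>0$. The type $E$ enters only through $L_S$.

\begin{lem}\label{M}
Suppose that $S$ contains all primes of norm below a certain bound. As $s\to\half^+$, the function $M^S(s,\pi)$ has a finite nonzero limit if $\pi\not\simeq\tpi$. If $\pi\simeq\tpi$, the same holds for $(s-\half)M^S(s,\pi)$.
\end{lem}

\begin{proof}
The quotient $L^S(2s,\pi\times\pi)/L^S(2s,\tpi)$ behaves in this way by (L4). Its factor at $\fp$ is the inverse of $Q(x)Q(-x)\widetilde Q(x^2)$. Dividing $M^S$ by it leaves an Euler product with factors
\[
\widetilde Q(x^2)\cdot\frac{Q(x)Q(-x)+|\fp|(1+\overline{a(\fp)}x^2)}{|\fp|+1}.
\]
Uniformly for $\sigma\ge\half$, the two terms of this product are $1\mp\overline{a(\fp)}x^2+O(\beta^2|\fp|^{-2})$, so it equals $1+O(\beta^2|\fp|^{-2})$. By (L3) the Euler product converges uniformly for $\sigma\geq\half$. By (L2) its factors are nonzero once $|\fp|$ is large.
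\end{proof}

\subsection{Local analysis}

\begin{lem}\label{cross}
Suppose that \eqref{rel} holds for all $\chi\in E$. As $s\to\half^+$, the two expressions
\[
R(s,\pi)-\kappa R(s,\pi')\qquad\text{and}\qquad\omega_E(1-s,\pi)R(s,\tpi)-\kappa\,\omega_E(1-s,\pi')R(s,\tpi')
\]
have finite limits whose sum is zero.
\end{lem}

\begin{proof}
We have $H(\half,w;\pi)=\kappa H(\half,w;\pi')$ for $\tau>\frac32$, and hence near $w=1$ by Proposition~\ref{cont2}. Therefore
\[
D(s,w)=\frac{H(s,w;\pi)-\kappa H(s,w;\pi')}{3(s-\half)}
\]
is holomorphic near $(\half,1)$. By \eqref{res} and \eqref{feH}, the two expressions are $D(s,1)$ and $-D(\phi(s,1))$. They tend to $D(\half,1)$ and $-D(\half,1)$.
\end{proof}

\begin{prop}\label{det}
If \eqref{rel} holds for a locally defined family, then $\kappa\ne0$, and $\pi'\simeq\pi$ or $\pi'\simeq\tpi$.
\end{prop}

\begin{proof}
Suppose not. If $\kappa\ne0$, the roles of $\pi$ and $\pi'$ are symmetric, and we arrange that $\pi$ is self-contragredient if either of them is. Let $\pi_0,\dots,\pi_n$ be the list $\pi,\pi'$ if $\pi\simeq\tpi$, and the list $\pi,\tpi,\pi',\tpi'$ otherwise. Omit $\pi'$ and $\tpi'$ if $\kappa=0$. In all cases $\pi_0=\pi$, and $\pi_j\not\simeq\pi$ for $j\ge1$.

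Fix $\chi_0\in\cX$. Choose a set $S_0$ of places as in Section~2, large enough to define $\cX$ and for Lemma~\ref{M} to apply to every $\pi_j$. The coefficient $a(\fp)$ determines $Q_\fp$, hence $\pi_\fp$. So by (L5) there are distinct primes $\fp_1,\dots,\fp_n\notin S_0$ such that $\pi$ and $\pi_j$ have different coefficients at $\fp_j$. Put $\lambda_{ij}=L_{\fp_j}(\half,\pi_i)$. Then
\begin{equation}\label{distinct}
\lambda_{0j}\ne\lambda_{jj}\qquad(1\le j\le n).
\end{equation}
Indeed, if $b\neq0$ is the difference of the two coefficients and $x=|\fp_j|^{-1/2}$, then $\lambda_{jj}^{-1}-\lambda_{0j}^{-1}=bx-\bar bx^2$. This is nonzero because $0<x<1$.

Take $S=S_0\cup\{\fp_1,\dots,\fp_n\}$, and let $E$ be any type that agrees with $\chi_0$ on $S_0$. If $\pi\simeq\tpi$, multiply the first expression of Lemma~\ref{cross} by $s-\half$. Otherwise, add the two expressions. In either case, letting $s\to\half^+$ and using \eqref{res} and Lemma~\ref{M} gives
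\[
\sum_{i=0}^nb_i\,L_S(\half,\pi_i\otimes E)=0,\qquad b_0\ne0 .
\]
The $b_i$ do not depend on $E$, since the root numbers depend only on the components at $S_0$.

For $J\subset\{1,\dots,n\}$, choose $E$ trivial at $\fp_j$ for $j\in J$ and ramified at the other $\fp_j$. A ramified twist has local factor $1$, so
\[
\sum_{i=0}^nd_i\prod_{j\in J}\lambda_{ij}=0,\qquad d_i=b_i\,L_{S_0}(\half,\pi_i\otimes\chi_0).
\]
Here $d_0\ne0$ by (L2). A linear combination of these relations over all $J$ gives
\[
0=\sum_{i=0}^nd_i\prod_{j=1}^n(\lambda_{ij}-\lambda_{jj})=d_0\prod_{j=1}^n(\lambda_{0j}-\lambda_{jj}),
\]
which is impossible by \eqref{distinct}.
\end{proof}

\subsection{Proof of Theorem \ref{nv}}

Suppose that only finitely many $\chi\in\cX$ give a nonzero central value. Choose a prime at which all of them are unramified, outside the places that define $\cX$. The members of $\cX$ ramified at this prime form a locally defined family on which \eqref{rel} holds with $\kappa=0$. This contradicts Proposition~\ref{det}. \qed

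\subsection{Proof of Theorem \ref{main}}

Case (a) implies \eqref{rel} trivially, and case (b) implies it by the functional equation. Conversely, assume \eqref{rel} and apply Proposition~\ref{det}. If $\pi'\simeq\pi$, then $\kappa=1$ by Theorem~\ref{nv}. If $\pi'\simeq\tpi$, then
\[
\bigl(\varepsilon(\half,\pi\otimes\chi)-\kappa\bigr)L(\half,\tpi\otimes\chi)=0\qquad(\chi\in\cX).
\]
For large $S$ the family $\cX$ is a union of types. On each type the root number is constant, and by Theorem~\ref{nv} some central value is nonzero. Hence the root number equals $\kappa$ throughout $\cX$. \qed

\subsection{The contragredient cannot be excluded}\label{sec:example}

Let $F=\Q$, and let $\pi$ come from a Hecke--Maass cusp form for $\SL(3,\Z)$ with $\pi\not\simeq\tpi$. Such forms exist \cite[Theorem 1.6]{Mi}, and they are not Gelbart--Jacquet lifts. Every $\pi_v$ is spherical, so all quadratic twists have root number $1$. Thus \eqref{rel} holds with $\pi'=\tpi$ and $\kappa=1$.

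Both assumptions of \cite{KL} are satisfied. By Theorem~\ref{nv}, every ray class has a representative whose twist has nonzero central value. The Euler product of \cite[Hypothesis 1]{KL} is, apart from finitely many entire factors,
\begin{equation}\label{hyp}
\prod_\fp(1+a(\fp)x^2)\,\widetilde Q_\fp(x^2)=\frac{L^S(2s,\pi)}{L^S(2s,\tpi)}\prod_\fp(1+a(\fp)x^2)\,Q_\fp(x^2),\qquad x=|\fp|^{-s}.
\end{equation}
The factors of the last product are $1+O(\beta^2|x|^4)$. By (L3) and (L4), there is no pole at $s=\half$.

\end{document}
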